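\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the stability of vacuum]{A short proof of the stability of vacuum\\ in the screened Vlasov-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that small solutions of the screened Vlasov-Poisson equation on $\R^d\times\R^d$, $d\geq2$, are global and scatter freely, a theorem of Iacobelli, Rossi and Widmayer. In the main case $d=2$ the argument consists of one commutator estimate and one interpolation. It needs no moments, and it gives the sharp decay of the force field for data in $H^3$. For $d\geq 3$ we show by example that the original statement fails at the initial time, and we prove it with a velocity weight added.
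\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The screened Vlasov-Poisson (or Vlasov-Yukawa) equation describes a collisionless gas in which the Coulomb force is cut off at large distances, as happens in a plasma beyond the Debye length. With the particle distribution written as $\mu^2$, where $\mu:\R^d\times\R^d\times\R\to\R$, it reads
\begin{equation}\label{eq:VP}
\begin{aligned}
 \partial_t\mu+v\cdot\nabla_x\mu-\nabla_x\phi\cdot\nabla_v\mu&=0,\\
 \phi=(1-\Delta)^{-1}\rho,\qquad \rho(x,t)&=\int_{\R^d}\mu^2(x,v,t)\,dv.
\end{aligned}
\end{equation}
Near vacuum one expects the particles to spread out so fast that they eventually move freely. Iacobelli, Rossi and Widmayer \cite[Theorem 1.1]{IRW} established this for $d\geq2$ and data of low regularity.\footnote{Statements and numbering of \cite{IRW} refer to the arXiv version.} Most of their work concerns $d=2$, where the decay is borderline. There they propagate a spatial moment, $L^\infty_vL^2_x$ norms and a hierarchy of anisotropic energies, using Littlewood-Paley decompositions and a case-by-case analysis of quadrilinear integrals.

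Our purpose is to show that two ordinary Sobolev norms are enough. We prove the following theorem, including the construction of the solution and its uniqueness.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and fix $m>d$ if $d\geq3$. There is $\eps_0>0$ with the following property. Suppose that
\begin{alignat}{2}
 &\text{for }d\geq3:&\qquad&\norm{\ip{x,v}^m\mu_0}_{L^\infty_{x,v}}+\norm{\nabla_{x,v}\mu_0}_{L^\infty_{x,v}}\leq\eps\leq\eps_0,\label{eq:data3}\\
 &\text{for }d=2:&&\norm{\mu_0}_{H^3_{x,v}}\leq\eps\leq\eps_0.\label{eq:data2}
\end{alignat}
Then \eqref{eq:VP} has a unique global solution with $\mu(0)=\mu_0$. For $d=2$ the solution class is $C(\R,H^3_{x,v})$. For $d\geq3$ it consists of the weak-$*$ continuous maps $\R\to W^{1,\infty}_{x,v}$ with $\nabla_x\phi\in L^\infty_{\loc}(\R,L^\infty_x)$. The force field satisfies
\begin{equation}\label{eq:decay}
 \norm{\nabla_x\phi(t)}_{L^\infty}\lesssim\eps^2\ip{t}^{-d-1},
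\end{equation}
and $\mu(x+tv,v,t)$ has limits as $t\to\pm\infty$, in $L^\infty_{x,v}$ for $d\geq3$ and in $H^{5/2}_{x,v}$ for $d=2$.
\end{theorem}

\begin{remark}\label{rem:main}
We compare this with \cite{IRW} and with earlier results.
\begin{enumerate}
\item For $d=2$, Theorem \ref{thm:main} is stronger than \cite[Theorem 1.1]{IRW}. That result also assumes that $\norm{x\mu_0}_{L^2}$ is small, and it gives the rate $\ip{t}^{-3+}$ and convergence in $H^1$. The finer bounds of \cite[Theorem 3.4]{IRW} are recovered in Remark \ref{rem:finer}.

\item For $d\geq3$, \cite[Theorem 1.1]{IRW} is stated with the weight $\ip{x}^m$ in place of $\ip{x,v}^m$. \emph{In that form it is false.} Take any nonzero $\mu_0\in C_c^\infty(\R^{2d})$ and put
\[
 \mu_0^R(x,v):=R^{1-\frac d2}\mu_0(x,v/R),\qquad R\geq1.
\]
Then $\norm{\ip{x}^m\mu_0^R}_{L^\infty}+\norm{\nabla_{x,v}\mu_0^R}_{L^\infty}\lesssim R^{1-\frac d2}\to0$ as $R\to\infty$. But the initial density is $R^2\rho(0)$, so the initial force field is $R^2\nabla_x\phi(0)$. Here $\nabla_x\phi(0)\not\equiv0$, because $\rho(0)$ is not constant. Thus \eqref{eq:decay} fails at $t=0$. Moreover $\mu\mapsto R^{1-d/2}\mu(x,v/R,Rt)$ is a symmetry of \eqref{eq:VP}, so the hypothesis with $\ip{x}^m$ is not a smallness condition: every $C^\infty_c$ datum satisfies it after rescaling.

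The defect concerns only short times, since \cite[Lemma 2.1]{IRW} is proved for $t\geq1$. On that range we also obtain the result with the original weight $\ip{x}^m$; see Theorem \ref{thm:3d}.

\item For $d\geq3$, continuity in $W^{1,\infty}$ has to be read in the weak-$*$ sense. Norm continuity can fail for Lipschitz data. It holds if $\nabla\mu_0$ is continuous and vanishes at infinity. Both facts are checked in Appendix \ref{sec:app}.

\item The small data theory for Vlasov-Poisson goes back to Bardos and Degond \cite{BD}. For the screened equation in $d=2$, decay was proved by Choi, Ha and Lee \cite{CHL} through estimates on characteristics. Duan \cite{Duan} obtained sharp rates by the vector field method of \cite{Smu}, with seven derivatives on the data.

\item The proof uses only that the interaction kernel and its gradient are integrable. In particular it covers the attractive case. We do not consider $d=1$, for which see \cite[Theorem 1.3]{IRW} and \cite{Wei}.
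\end{enumerate}
\end{remark}

\subsection{Discussion of the proof}
As in \cite{IPWW,IRW}, we study the profile $\gamma(x,v,t):=\mu(x+tv,v,t)$. It has initial value $\mu_0$ and solves
\begin{equation}\label{eq:profile}
 \partial_t\gamma=\nabla_x\phi(x+tv,t)\cdot(\nabla_v-t\nabla_x)\gamma,\qquad \rho(y,t)=\int\gamma^2(y-tv,v,t)\,dv.
\end{equation}
By the symmetry $(v,t)\mapsto(-v,-t)$ we may restrict to $t\geq0$.

\subsubsection{Linear decay}
The force in \eqref{eq:profile} depends only on $x+tv$, and it differentiates $\gamma$ along the planes where $x+tv$ is constant. We therefore use the coordinates
\begin{equation}\label{eq:qr}
 q:=\frac{x+tv}{\ip t},\qquad r:=\frac{v-tx}{\ip t}.
\end{equation}
At each time this is a \emph{rotation} of $\R^{2d}$, so it preserves all isotropic norms. The decay rates then appear as explicit powers of $\ip t$. In $d=2$ the dispersive estimate becomes the trace theorem, which needs no localization.

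The rotation is the classical version of the lens transform for Schr\"odinger equations (see \cite{Tao}). Related pseudo-conformal variables are used for Vlasov equations in \cite{FOPW,HX}. Wei \cite{Wei} uses a shear to treat small and large times together.

\subsubsection{Nonlinear propagation of regularity}
For $d\geq3$ the vector field in \eqref{eq:profile} is small in $L^1_tW^{1,\infty}$, so its flow stays close to the identity. This is in substance the argument of \cite[Section 2]{IRW}, and we claim no new idea there.

For $d=2$ the Lipschitz norm of the vector field decays only like $\ip t^{-1}$. We use instead the two inequalities
\[
 \frac{d}{dt}\norm{\gamma}_{H^3}\lesssim\ip t^{-1}\norm{\gamma}_{H^{5/2}}^2\norm{\gamma}_{H^3},\qquad
 \norm{\partial_t\gamma}_{L^2}\lesssim\ip t^{-2}\norm{\gamma}_{H^{5/2}}^3.
\]
As long as $\norm{\gamma}_{H^{5/2}}$ is small, the increment $\gamma(2t)-\gamma(t)$ grows very slowly in $H^3$ and is $O(t^{-1})$ in $L^2$. By interpolation it decays like a power of $t$ in $H^{5/2}$. Summing over dyadic times keeps $\norm{\gamma}_{H^{5/2}}$ small and proves scattering at the same time.

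Pairing a slowly growing energy with a bounded weaker norm is a familiar scheme for dispersive equations (see e.g.\ \cite{HN}), and it is also the scheme of \cite{IPWW,IRW}. Interpolating dyadic increments is a standard device too. Our observation is that here the weaker norm can be a Sobolev norm, which then needs no evolution estimate of its own.

\section{Linear analysis}

We write $z=(x,v)$, and $\nabla$ denotes the gradient in all variables other than time. We set $\norm{h}_{H^s}:=\norm{(1-\Delta_z)^{s/2}h}_{L^2}$. Implicit constants depend only on $d$ and $m$.

\subsection{Dispersive decay estimates}
The Green function of $1-\Delta$ is $G=\int_0^\infty e^{-s}K_s\,ds$, where $K_s$ is the heat kernel. We have $\norm{K_s}_{L^1}=1$ and $\norm{\nabla K_s}_{L^1}\lesssim s^{-1/2}$, and in $d=2$ also $\norm{K_s}_{L^2}\lesssim s^{-1/2}$. Hence the rescaled kernel $G_t(q):=\ip t^dG(\ip tq)$ satisfies
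\begin{equation}\label{eq:G}
 \norm{G_t}_{L^1}=1,\qquad\norm{\nabla G_t}_{L^1}\lesssim\ip t,\qquad\text{and, if }d=2,\quad\norm{G_t}_{L^2}\lesssim\ip t.
\end{equation}
Given $t$ and a function $h$ on $\R^{2d}$, we express $h$ in the coordinates \eqref{eq:qr} and define
\[
 \sigma_h(q):=\int_{\R^d}h^2\,dr,\qquad E_h(q):=\ip t^{-d}\,\nabla(G_t*\sigma_h)(q).
\]
The inverse of \eqref{eq:qr} is $x=(q-tr)/\ip t$, $v=(tq+r)/\ip t$. So $\nabla_v-t\nabla_x=\ip t\nabla_r$, and $dv=\ip t^{-d}dr$ on each plane $q=\mathrm{const}$. It follows that
\begin{equation}\label{eq:force}
 \rho(\ip tq,t)=\ip t^{-d}\sigma_\gamma(q),\qquad\nabla_x\phi(\ip tq,t)=\ip t^{-1}E_\gamma(q),
\end{equation}
and \eqref{eq:profile} becomes
\begin{equation}\label{eq:gamma}
 \partial_t\gamma=E_\gamma\cdot\nabla_r\gamma.
\end{equation}
Here and below, $\partial_t$ is taken at fixed $z$. We also write $E_h\cdot\nabla_r=b_h\cdot\nabla_z$, where $b_h=\ip t^{-1}(-tE_h,E_h)$. Since $E_h$ depends only on $q$, the field $b_h$ is divergence free. Since \eqref{eq:qr} is a rotation, $|\nabla^kb_h|=|\nabla^kE_h|$ for all $k$.

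We measure the profile in the following norm $Y$, and differences in $L^p$:
\begin{alignat*}{3}
 &\text{for }d\geq3:&\qquad&\norm h_Y:=\norm{\ip z^mh}_{L^\infty}+\norm{\nabla h}_{L^\infty},&\qquad&p:=\infty,\\
 &\text{for }d=2:&&\norm h_Y:=\norm h_{H^{5/2}},&&p:=2.
\end{alignat*}
With $p'$ the conjugate exponent, we have uniformly in $t$
\begin{equation}\label{eq:trace}
 \norm h_{L^\infty_qL^{p'}_r}+\norm{\nabla h}_{L^\infty_qL^p_r}\lesssim\norm h_Y.
\end{equation}
For $d\geq3$ this holds because $\ip z^{-m}\leq\ip r^{-m}$ is integrable in $r$. For $d=2$, apply to $u=h$ and $u=\nabla h$ the Sobolev inequality
\[
 \norm u_{L^\infty_qL^2_r}\leq\norm u_{L^2_rL^\infty_q}\lesssim\norm u_{L^2_rH^{3/2}_q}\leq\norm u_{H^{3/2}}.
\]

\begin{lemma}[Linear decay]\label{lem:decay}
For $d\geq2$ and $h,\tilde h,g\in Y$,
\begin{gather}
 \norm{E_h}_{L^\infty}\lesssim\ip t^{-d}\norm h_Y^2,\qquad\norm{\nabla E_h}_{L^\infty}\lesssim\ip t^{1-d}\norm h_Y^2,\label{eq:low}\\
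 \norm{(E_h-E_{\tilde h})\cdot\nabla_rg}_{L^p}\lesssim\norm{h+\tilde h}_Y\norm g_Y\norm{h-\tilde h}_{L^p}.\label{eq:diff}
\end{gather}
For $d=2$ and $h\in H^3$,
\begin{equation}\label{eq:high}
 \norm{\nabla^2E_h}_{L^\infty_q}+\norm{\nabla^3E_h}_{L^2_q}\lesssim\ip t^{-1}\norm h_Y\norm h_{H^3}.
\end{equation}
\end{lemma}

\begin{proof}
The Leibniz rule, H\"older's inequality in $r$ and \eqref{eq:trace} give
\[
 \norm{\nabla\sigma_h}_{L^\infty}\lesssim\norm h_Y^2,\qquad\norm{\sigma_h-\sigma_{\tilde h}}_{L^p}\lesssim\norm{h+\tilde h}_Y\norm{h-\tilde h}_{L^p},
\]
and for $d=2$
\[
 \norm{\nabla^3\sigma_h}_{L^2}\lesssim\norm h_{L^\infty_qL^2_r}\norm{\nabla^3h}_{L^2}+\norm{\nabla h}_{L^\infty_qL^2_r}\norm{\nabla^2h}_{L^2}\lesssim\norm h_Y\norm h_{H^3}.
\]
For $k\geq0$ we can write
\[
 \ip t^d\,\nabla^kE_h=G_t*\nabla^{k+1}\sigma_h=\nabla G_t*\nabla^k\sigma_h.
\]
Now use Young's inequality and \eqref{eq:G}. The first expression bounds $E_h$ and $\nabla^2E_h$ in $L^\infty$. The second bounds $\nabla E_h$ in $L^\infty$, $\nabla^3E_h$ in $L^2$, and $E_h-E_{\tilde h}$ in $L^p$. For \eqref{eq:diff}, multiply the last bound by $\norm{\nabla g}_{L^\infty_qL^p_r}\lesssim\norm g_Y$.
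\end{proof}

\subsection{Transport and iteration}
We recall the method of characteristics. Let $b\in L^\infty_{\loc}([0,\infty),W^{1,\infty})$ be divergence free. The flow defined by $\partial_t\Psi_t=-b(\Psi_t,t)$, $\Psi_0=\mathrm{id}$, is bi-Lipschitz and preserves Lebesgue measure. If $u,F\in L^\infty_{\loc}([0,\infty),L^p)$ and $\partial_tu=b\cdot\nabla u+F$ in distributions, then $u(t)\circ\Psi_t=u(0)+\int_0^tF(s)\circ\Psi_s\,ds$. Consequently
\begin{equation}\label{eq:transport}
 \norm{u(t)}_{L^p}\leq\norm{u(0)}_{L^p}+\int_0^t\norm{F(s)}_{L^p}\,ds,\qquad\text{and }u\in C_tL^2\text{ if }p=2.
\end{equation}
By \eqref{eq:low}, this applies to $b=b_h$ whenever $h\in L^\infty_{\loc}([0,\infty),Y)$.

We construct solutions by the iteration
\begin{equation}\label{eq:iteration}
 \gamma^{(0)}=0,\qquad\partial_t\gamma^{(n+1)}=E_{\gamma^{(n)}}\cdot\nabla_r\gamma^{(n+1)}.
\end{equation}

\begin{lemma}[Uniqueness and convergence]\label{lem:iteration}
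Two solutions of \eqref{eq:gamma} in $L^\infty_{\loc}([0,\infty),Y)$ with the same initial value coincide. If the iterates \eqref{eq:iteration} are bounded in $L^\infty([0,\infty),Y)$ and $\norm{\gamma^{(n)}(0)-\mu_0}_{L^p}\leq2^{-n}$ for $n\geq1$, then they converge in $C([0,T],L^p)$, for every $T$, to a solution of \eqref{eq:gamma} with initial value $\mu_0$.
\end{lemma}

\begin{proof}
Suppose $\partial_tg=E_h\cdot\nabla_rg$ and $\partial_t\tilde g=E_{\tilde h}\cdot\nabla_r\tilde g$, with all four functions bounded in $Y$ on $[0,T]$. Then
\[
 \partial_t(g-\tilde g)=E_h\cdot\nabla_r(g-\tilde g)+(E_h-E_{\tilde h})\cdot\nabla_r\tilde g.
\]
By \eqref{eq:transport} and \eqref{eq:diff}, with $L$ depending only on the bounds in $Y$,
\[
 \norm{(g-\tilde g)(t)}_{L^p}\leq\norm{(g-\tilde g)(0)}_{L^p}+L\int_0^t\norm{(h-\tilde h)(s)}_{L^p}\,ds.
\]
Taking $h=g$ and $\tilde h=\tilde g$ gives uniqueness by Gr\"onwall's inequality.

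For the iterates, let $S_N(t):=\sum_{n=0}^N\sup_{[0,t]}\norm{\gamma^{(n+1)}-\gamma^{(n)}}_{L^p}$. The same estimate gives $S_N(t)\leq C+L\int_0^tS_N$ with $C$ independent of $N$. Hence $S_N(t)\leq Ce^{Lt}$, and the iterates converge. Their limit $\gamma$ is bounded in $Y$ by lower semicontinuity. Finally, \eqref{eq:diff} allows us to pass to the limit in
\[
 \partial_t\gamma^{(n+1)}=\dv(b_\gamma\gamma^{(n+1)})+(E_{\gamma^{(n)}}-E_\gamma)\cdot\nabla_r\gamma^{(n+1)}.\qedhere
\]
\end{proof}

It remains to bound the iterates, which is a question about a linear equation.

\section{Free scattering in $d\geq3$}

\begin{proposition}[Uniform bounds in $d\geq3$]\label{prop:3d}
There is $\eta_0>0$ such that if $\sup_t\norm{h(t)}_Y\leq\eta_0$ and $g(0)\in Y$, then the solution of $\partial_tg=E_h\cdot\nabla_rg$ satisfies $\sup_t\norm{g(t)}_Y\leq2\norm{g(0)}_Y$.
\end{proposition}

\begin{proof}
Since $d\geq3$, \eqref{eq:low} gives
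\[
 \delta:=\int_0^\infty\big(\norm{b_h}_{L^\infty}+\norm{\nabla b_h}_{L^\infty}\big)\,dt\lesssim\eta_0^2.
\]
Thus $\Psi_t^{-1}$ has Lipschitz constant at most $e^\delta$. It moves points by at most $\delta$, so $\ip z\leq e^\delta\ip{\Psi_t^{-1}z}$. As $g(t)=g(0)\circ\Psi_t^{-1}$, we obtain $\norm{g(t)}_Y\leq e^{m\delta}\norm{g(0)}_Y$.
\end{proof}

The next statement contains Theorem \ref{thm:main} for $d\geq3$.

\begin{theorem}[Free scattering in $d\geq3$]\label{thm:3d}
Let $\norm{\mu_0}_Y\leq\eps\leq\eta_0/2$. Then \eqref{eq:profile} has a unique solution $\gamma\in L^\infty_{\loc}([0,\infty),W^{1,\infty})$ with $\nabla_x\phi\in L^\infty_{\loc}([0,\infty),L^\infty)$ and $\gamma(0)=\mu_0$. It satisfies \eqref{eq:decay}, and for some $\gamma_\infty\in Y$
\[
 \norm{\gamma(t)}_Y\leq2\eps,\qquad\norm{\gamma(t)-\gamma_\infty}_{L^\infty}\lesssim\eps^3\ip t^{1-d}.
\]
The same holds on $[1,\infty)$, with $\gamma(1)=\mu_0$, when the weight $\ip z^m$ in $Y$ is replaced by $\ip x^m$.
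\end{theorem}

\begin{proof}
Take $\gamma^{(n)}(0)=\mu_0$ for $n\geq1$. By Proposition \ref{prop:3d} and induction, $\norm{\gamma^{(n)}(t)}_Y\leq2\eps$. Lemma \ref{lem:iteration} gives a solution with the same bound. Now \eqref{eq:force} and \eqref{eq:low} yield \eqref{eq:decay} and
\[
 \norm{\partial_t\gamma}_{L^\infty}\leq\norm{E_\gamma}_{L^\infty}\norm{\nabla\gamma}_{L^\infty}\lesssim\eps^3\ip t^{-d},
\]
which gives the convergence. In particular $\gamma$ is bounded and Lipschitz in $(z,t)$, so $\gamma$ and $\mu$ are weak-$*$ continuous in $W^{1,\infty}$. Any solution in the stated class is locally bounded in $Y$, by finite speed of propagation (Appendix \ref{sec:app}). Uniqueness therefore follows from Lemma \ref{lem:iteration}.

We have used two properties of the weight: $\ip z$ is $1$-Lipschitz, and $\int\ip z^{-m}dr\lesssim1$. For $t\geq1$ both hold for $\ip x$, because $x=(q-tr)/\ip t$ gives $\int\ip x^{-m}dr=C(\ip t/t)^d$. This proves the last assertion, after decreasing $\eta_0$ if necessary.
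\end{proof}

\section{Free scattering in $d=2$}

In this section $Y=H^{5/2}$.

\subsection{Nonlinear estimates}

\begin{lemma}[Commutator estimate]\label{lem:comm}
For $h,g\in H^3$ and $|\alpha|\leq3$,
\[
 \norm{[\partial_z^\alpha,b_h\cdot\nabla]g}_{L^2}\lesssim\ip t^{-1}\norm h_Y\big(\norm h_Y\norm g_{H^3}+\norm h_{H^3}\norm g_Y\big).
\]
\end{lemma}

\begin{proof}
In each term of the Leibniz expansion, one, two or three derivatives fall on $b_h$. So the left-hand side is at most a constant times
\[
 \norm{\nabla E_h}_{L^\infty}\norm g_{H^3}+\norm{\nabla^2E_h}_{L^\infty}\norm g_{H^2}+\norm{\nabla^3E_h}_{L^2_q}\norm{\nabla g}_{L^\infty_qL^2_r}.
\]
Apply \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:trace}.
\end{proof}

For $T>0$ define
\[
 \norm g_{X_T}:=\sup_{0\leq t\leq T}\Big(\norm{g(t)}_{H^{5/2}}+\ip t^{-\frac1{10}}\norm{g(t)}_{H^3}\Big).
\]

\begin{proposition}[Uniform bounds in $d=2$]\label{prop:2d}
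There is $\eta_0>0$, independent of $T$, with the following property. If $\norm h_{X_T}\leq\eta\leq\eta_0$, $\norm g_{X_T}<\infty$ and $\partial_tg=E_h\cdot\nabla_rg$ on $[0,T]$, then
\begin{gather}
 \norm g_{X_T}\leq4\norm{g(0)}_{H^3},\label{eq:X}\\
 \norm{g(t)-g(s)}_{H^{5/2}}\lesssim\eta^{\frac13}\ip s^{-\frac1{12}}\norm g_{X_T},\qquad0\leq s\leq t\leq T.\label{eq:cauchy}
\end{gather}
\end{proposition}

\begin{proof}
Let $M:=\norm g_{X_T}$. For $|\alpha|\leq3$ we have, in distributions,
\begin{equation}\label{eq:commuted}
 \partial_t\partial^\alpha g=b_h\cdot\nabla\partial^\alpha g+[\partial^\alpha,b_h\cdot\nabla]g.
\end{equation}
By Lemma \ref{lem:comm} the last term has $L^2$ norm $\lesssim\eta^2M\ip t^{-9/10}$. Since $\norm g_{H^3}^2$ is a positive linear combination of the $\norm{\partial^\alpha g}_{L^2}^2$, \eqref{eq:transport} gives
\begin{equation}\label{eq:H3}
 \norm{g(t)}_{H^3}\leq\norm{g(0)}_{H^3}+C\eta^2M\ip t^{\frac1{10}}.
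\end{equation}

Next, \eqref{eq:low} gives $\norm{\partial_tg}_{L^2}\leq\norm{E_h}_{L^\infty}\norm{\nabla g}_{L^2}\lesssim\eta^2M\ip t^{-2}$. If $s\leq t\leq2s+1$, we therefore have
\[
 \norm{g(t)-g(s)}_{L^2}\lesssim\eta^2M\ip s^{-1},\qquad\norm{g(t)-g(s)}_{H^3}\lesssim M\ip s^{\frac1{10}},
\]
the second bound by the definition of $M$. The inequality $\norm u_{H^{5/2}}\leq\norm u_{L^2}^{1/6}\norm u_{H^3}^{5/6}$ then gives \eqref{eq:cauchy} for such $s$ and $t$. For general $s\leq t$, cut $[s,t]$ at the times $2^j(s+1)-1$ and sum the geometric series.

Combining \eqref{eq:H3} with \eqref{eq:cauchy} for $s=0$, we find
\[
 M\leq2\norm{g(0)}_{H^3}+C(\eta^2+\eta^{\frac13})M.
\]
For small $\eta_0$ this gives \eqref{eq:X}.
\end{proof}

\subsection{Free scattering}
The following result completes the proof of Theorem \ref{thm:main}. Indeed, the shears $(x,v)\mapsto(x+tv,v)$ act as a strongly continuous group on $H^3$, so $\mu\in C_tH^3$ if and only if $\gamma\in C_tH^3$.

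\begin{theorem}[Free scattering in $d=2$]\label{thm:2d}
Let $\norm{\mu_0}_{H^3}\leq\eps\leq\min\{1,\eta_0/8\}$. Then \eqref{eq:profile} has a unique solution $\gamma\in C([0,\infty),H^3)$ with $\gamma(0)=\mu_0$. It satisfies \eqref{eq:decay}, and for some $\gamma_\infty\in H^{5/2}$
\[
 \norm{\gamma(t)}_{H^{5/2}}+\ip t^{-\frac1{10}}\norm{\gamma(t)}_{H^3}\leq8\eps,\qquad\norm{\gamma(t)-\gamma_\infty}_{H^{5/2}}\lesssim\eps^{\frac53}\ip t^{-\frac1{12}}.
\]
\end{theorem}

\begin{proof}
For $n\geq1$ choose $\gamma^{(n)}(0)\in C_c^\infty(\R^4)$ with $\norm{\gamma^{(n)}(0)-\mu_0}_{H^3}\leq2^{-n}\eps$. By induction, each iterate is transported by a bounded field that is smooth in $z$. It is therefore smooth and compactly supported in $z$, uniformly on bounded time intervals, and its $X_T$ norm is finite. A second induction, using \eqref{eq:X}, gives $\norm{\gamma^{(n)}}_{X_T}\leq8\eps$ for all $n$ and $T$.

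Lemma \ref{lem:iteration} provides a solution $\gamma$ and its uniqueness. By lower semicontinuity, $\norm\gamma_{X_T}\leq8\eps$ for all $T$. Now \eqref{eq:decay} follows from \eqref{eq:force} and \eqref{eq:low}. The convergence follows from \eqref{eq:cauchy} with $g=h=\gamma$. Finally, \eqref{eq:commuted}, Lemma \ref{lem:comm} and \eqref{eq:transport} show that $\partial^\alpha\gamma\in C_tL^2$ for $|\alpha|\leq3$.
\end{proof}

\begin{remark}[Finer bounds]\label{rem:finer}
The other conclusions of \cite[Theorem 3.4]{IRW} follow quickly.
\begin{enumerate}
\item The bounds and the convergence in $L^\infty_vL^2_x$ follow from those in $H^{5/2}$, as in \eqref{eq:trace}.
\item Lemma \ref{lem:comm} with $g=h=\gamma$, \eqref{eq:transport} and Gr\"onwall's inequality give $\norm{\gamma(t)}_{H^3}\lesssim\eps\ip t^{C\eps^2}$.
\item Since $\nabla_xE_\gamma=\ip t^{-1}\nabla_qE_\gamma$, the commutator with $\partial_x^\alpha$ gains a factor $\ip t^{-1}$ and is integrable in time. Hence $\norm{\gamma(t)}_{L^2_vH^3_x}\lesssim\eps$.
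\item By \eqref{eq:low} the flow moves points by $O(\eps^2)$. Hence $\norm{x\gamma(t)}_{L^2}\leq\norm{x\mu_0}_{L^2}+C\eps^3$.
\end{enumerate}
\end{remark}

\appendix
\section{Proofs of two auxiliary statements for $d\geq3$}\label{sec:app}

\subsection*{Finite speed of propagation}
Let $\gamma$ be a solution of \eqref{eq:profile} on $[0,T]$ that is bounded in $W^{1,\infty}$ and has a bounded force field. Then $\partial_t\gamma=b\cdot\nabla\gamma$ with $\dv b=0$ and $|b|\leq L$ for some $L$. In particular $\gamma$ is Lipschitz in $(z,t)$, and $\partial_t|\gamma|^k=\dv(b|\gamma|^k)$ for $k\geq2$. Testing with nonincreasing functions of $|z'-z|+Ls$ gives, for $a>0$,
\[
 \int_{|z'-z|\leq a}|\gamma(z',t)|^k\,dz'\leq\int_{|z'-z|\leq a+Lt}|\mu_0(z')|^k\,dz'.
\]
Take $k$-th roots, and let $k\to\infty$ and then $a\to0$. This gives
\[
 |\gamma(z,t)|\leq\sup_{|z'-z|\leq Lt}|\mu_0(z')|,
\]
so $\gamma$ is bounded in $Y$ on $[0,T]$. The same argument applies to the weight $\ip x^m$ and the initial time $1$.

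\subsection*{Norm continuity}
Let $\mu$ be the solution of Theorem \ref{thm:main}. The map $t\mapsto\nabla G_t$ is continuous in $L^1$, and $t\mapsto\nabla\sigma_\gamma$ is bounded and weak-$*$ continuous in $L^\infty$. Hence $\nabla E_\gamma=\ip t^{-d}\nabla G_t*\nabla\sigma_\gamma$ is continuous in $(q,t)$, and the flow is $C^1$.

Suppose $\nabla\mu_0$ is continuous and vanishes at infinity. Since $\gamma(t)=\mu_0\circ\Psi_t^{-1}$, both $\mu$ and $\nabla\mu$ are then continuous in $(z,t)$ and vanish at infinity, locally uniformly in $t$. Thus $\mu\in C(\R,W^{1,\infty})$ in the norm topology.

Suppose instead that $\mu_0=c|x_1|$, with $c>0$, near a point $z_0=(0,v)$ with $v_1\neq0$. For small $t\neq0$, the characteristic that reaches $z_0$ at time $t$ starts at $x_1=-tv_1+O(t^2)\neq0$. So $\mu(t)$ is $C^1$ near $z_0$, while $\partial_{x_1}\mu_0$ jumps by $2c$ there. Hence $\norm{\nabla\mu(t)-\nabla\mu_0}_{L^\infty}\geq c$, and norm continuity fails.

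\begin{thebibliography}{99}

\bibitem{BD} C. Bardos and P. Degond, \emph{Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 101--118.

\bibitem{CHL} S.-H. Choi, S.-Y. Ha and H. Lee, \emph{Dispersion estimates for the two-dimensional Vlasov-Yukawa system with small data}, J. Differential Equations 250 (2011), 515--550.

\bibitem{Duan} X. Duan, \emph{Sharp decay estimates for the Vlasov-Poisson and Vlasov-Yukawa systems with small data}, Kinet. Relat. Models 15 (2022), 119--146.

\bibitem{FOPW} P. Flynn, Z. Ouyang, B. Pausader and K. Widmayer, \emph{Scattering map for the Vlasov-Poisson system}, Peking Math. J. 6 (2023), 365--392.

\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. 120 (1998), 369--389.

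\bibitem{HX} W. Huang and M. Xie, \emph{A common structure for modified scattering: Vlasov-Riesz, Hartree, and their coupling}, arXiv:2610.02643.

\bibitem{IRW} M. Iacobelli, S. Rossi and K. Widmayer, \emph{On the stability of vacuum in the screened Vlasov-Poisson equation}, J. Lond. Math. Soc. 113 (2026), no.~1, doi:10.1112/jlms.70426; arXiv:2410.17978.

\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer, \emph{On the asymptotic behavior of solutions to the Vlasov-Poisson system}, Int. Math. Res. Not. IMRN (2022), no.~12, 8865--8889.

\bibitem{Smu} J. Smulevici, \emph{Small data solutions of the Vlasov-Poisson system and the vector field method}, Ann. PDE 2 (2016), Art.~11.

\bibitem{Tao} T. Tao, \emph{A pseudoconformal compactification of the nonlinear Schr\"odinger equation and applications}, New York J. Math. 15 (2009), 265--282.

\bibitem{Wei} D. Wei, \emph{Nonlinear stability of the one dimensional screened Vlasov Poisson equation}, Commun. Pure Appl. Anal. (2025), doi:10.3934/cpaa.2025054; arXiv:2411.13798.

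\end{thebibliography}

\end{document}
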